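\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\id}{\mathbf{1}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Invariant Modeling for Unordered Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Copulas are the only rules for joining ordered marginals that are invariant to merging categories. For unordered categories, the same invariance leaves nothing but independence. We study unordered variables that draw on common categories, and ask for invariance only to merges that lose no information (Proportional Aggregation) and to the removal of a category (Invariant Elimination). We prove that a model has both properties if and only if it is an exponential race driven by a mixture of extreme-value copulas, and that the mixture is unique. For Lipschitz models, aggregation alone determines the first-order net flow between any two categories, and the Gumbel-max coupling is the unique model with the least switching. Finally, Gumbel-max is the only counterfactually stable rule for pairs of marginals that extends to triples.
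\end{abstract}

\section{Introduction}

Marginal distributions say how many people are in each category, but not who they are. A rule that turns marginals into a joint distribution therefore rests on assumptions, and one would like these assumptions to be insensitive to the way the categories were drawn up. \citet{cmw} make this precise with Invariant Aggregation (IA), which asks the rule to commute with the merging of adjacent categories. They show that IA characterizes copula models. They also show that when the categories have no order, IA permits only independence.

The second result leaves out many of the variables for which a joint distribution is most wanted. Suppose we know the shares of commuters who use car, train and bus before and after a toll is introduced, and we want to know who switched. Independence would say that the mode a commuter used last year tells us nothing about the one she uses now. A copula avoids this, but its answer depends on the order in which we list the modes. The same difficulty arises for parties in successive elections, brands in different stores, and diagnoses under different treatments. What takes the place of a copula for such variables?

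In these examples the variables share their categories, so a merge affects all of them at once. Some merges destroy evidence: if the toll moves people from cars to buses, pooling these two modes can make the marginals identical. Other merges destroy none. If red and blue buses divide bus travel in the same ratio in both years, then recording the color should not change our predictions. Our first axiom, Proportional Aggregation (PA), requires invariance to merges of this second kind.

IA can also be read as a statement about removing a category. When a bin is removed and its mass goes to a neighbor, the people in other bins stay where they are. An unordered category has no neighbor, so we share its mass among all the others pro rata. Our second axiom, Invariant Elimination (IE), requires that the people in the other categories again stay where they are.

Our main result finds all the models with these two properties. Each category carries one exponential clock for each variable. The clock runs at a speed equal to the marginal probability of the category, and the first clock to ring gives the value of the variable. A copula links the clocks of one category across variables. It must be an \emph{extreme-value} copula, and it may differ across the population. The axioms mention neither utilities nor shocks, and include no continuity or monotonicity. Extreme-value copulas thus do for unordered categories what copulas do for ordered ones.

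The counterpart of the Fr\'echet upper bound is the race in which all variables use the same clocks. This is the \emph{Gumbel-max} coupling, which is widely used in counterfactual inference and in sampling algorithms. We give two further characterizations of it. The first dispenses with IE. Every Lipschitz model that satisfies PA predicts the same first-order net flow between two categories, and only Gumbel-max achieves these flows without superfluous switching. The second concerns the question of \citet{os} whether Gumbel-max is the only mechanism with their property of counterfactual stability. For a fixed list of marginals it is not \citep{hs}. For a rule that applies to all marginals we show that it is, as soon as the rule is consistent on triples.

Section~\ref{sec:model} sets out the framework and the axioms, and Section~\ref{sec:result} states and proves the main result. Section~\ref{sec:flows} studies PA without IE. Section~\ref{sec:add} treats data preservation and extendability. Section~\ref{sec:conclusion} concludes and reviews related work.

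\section{Model}\label{sec:model}

There are $n$ variables, indexed by $N=[n]=\{1,\dots,n\}$. Categories are named by elements of $\N$, whose order plays no role. Let $\Delta$ be the set of finitely supported distributions on $\N$, and let $\Delta(A)$ be the set of those concentrated on $A$. A \emph{scenario} is a pair $(i,p)\in N\times\Delta$, read as ``variable $i$ when its marginal is $p$.''

A \emph{model} is a family of random variables $(X^i_p)_{i\in N,\,p\in\Delta}$ on one probability space, such that $X^i_p$ has distribution $p$. We think of the probability space as a population, and identify two models if they have the same finite-dimensional distributions. By the Kolmogorov extension theorem, a model is the same as a consistent assignment of a joint distribution to each finite list of scenarios. In particular, it gives a map from marginals to joint distributions,
\[
f(p_1,\dots,p_n)=\text{the distribution of }(X^1_{p_1},\dots,X^n_{p_n}).
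\]
\citet{cmw} take such a map as their primitive. We ask in addition that it extend to several scenarios for the same variable, so that we can speak of who moves when a marginal changes. Every copula model extends in this way, by setting $X^i_p=F_p^{-1}(U_i)$ with $U$ drawn from the copula. When there is only one variable we omit the superscript.

Two categories $a,b$ are \emph{proportional} for $p_1,\dots,p_m\in\Delta$ if the vectors $(p_j(a))_{j\le m}$ and $(p_j(b))_{j\le m}$ are linearly dependent. A map $\sigma:\N\to\N$ is \emph{lossless} for $p_1,\dots,p_m$ if any two categories with the same image are proportional. Equivalently, $\sigma$ is a sufficient statistic for these distributions. Write $\sigma p$ for the image of $p$ under $\sigma$.

\medskip\noindent\textbf{Proportional Aggregation (PA):} For all scenarios $(i_1,p_1),\dots,(i_m,p_m)$ and every $\sigma$ that is lossless for $p_1,\dots,p_m$,
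\[
\big(\sigma(X^{i_1}_{p_1}),\dots,\sigma(X^{i_m}_{p_m})\big)\overset{d}{=}\big(X^{i_1}_{\sigma p_1},\dots,X^{i_m}_{\sigma p_m}\big).
\]

Bijections are always lossless. So PA includes \emph{neutrality}, that is, invariance to renaming the categories in all scenarios at once.

If $p(c)<1$, let $p^{-c}$ be $p$ conditioned on the complement of $\{c\}$.

\medskip\noindent\textbf{Invariant Elimination (IE):} For every scenario $(i,p)$ and every $c$ with $p(c)<1$, we have $X^i_{p^{-c}}=X^i_p$ almost surely on the event $\{X^i_p\ne c\}$.

\medskip
In terms of tables, IE says that when $c$ is removed from one marginal, no cell with a different category in that coordinate loses probability.

We now describe the models that will satisfy these axioms. The copulas on $[0,1]^n$ form a compact metric space under the uniform distance. Let $\mu$ be a Borel probability on this space. Draw $C$ from $\mu$. Given $C$, draw independent vectors $T_a=(T^1_a,\dots,T^n_a)$, $a\in\N$, each with survival function
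\begin{equation}\label{eq:S}
S(x)=\p(T^i_a>x_i\text{ for all }i\mid C)=C(e^{-x_1},\dots,e^{-x_n}),\qquad x\in[0,\infty)^n.
\end{equation}
The \emph{race model} with \emph{mixing measure} $\mu$ is
\begin{equation}\label{eq:race}
X^i_p=\argmin_{a:\,p(a)>0}\ T^i_a/p(a).
\end{equation}
For each $i$ the clocks $T^i_a$ are independent standard exponentials, so ties have probability zero and $X^i_p$ has distribution $p$. Equivalently, $X^i_p$ maximizes $\log p(a)+\varepsilon^i_a$, where $\varepsilon^i_a=-\log T^i_a$ is a Gumbel shock.

A copula is an \emph{extreme-value copula} if $C(u_1^t,\dots,u_n^t)=C(u)^t$ for all $u$ and all $t>0$, that is, if $S(tx)=S(x)^t$. Here are three examples.
\begin{itemize}
\item The product copula. In its race, $f$ is the independence model.
\item The upper bound $C(u)=\min_iu_i$. Its race is the \emph{Gumbel-max model}.
\item The Gumbel--Hougaard copulas, with $S(x)=\exp(-\|x\|_\theta)$ for $1<\theta<\infty$. These connect the first two examples.
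\end{itemize}

Figure~\ref{fig:bus} applies the Gumbel-max model to the commuters. Recording the color of the bus changes nothing else, as PA requires. If we pooled car and bus instead, both marginals would become $(2/3,1/3)$, and the probability of taking the train in both years would rise from $1/4$ to $1/3$. PA allows this, since that merge conceals the entire effect of the toll.

\begin{figure}[ht]
\centering\footnotesize
\begin{tabular}{l|ccc|c}
\toprule
 & car & train & bus & $p$\\ \midrule
car & $1/6$ & $1/12$ & $1/4$ & $1/2$\\
train & $0$ & $1/4$ & $1/12$ & $1/3$\\
bus & $0$ & $0$ & $1/6$ & $1/6$\\
 & & & & \\ \midrule
$q$ & $1/6$ & $1/3$ & $1/2$ & \\ \bottomrule
\end{tabular}
\quad$\Longrightarrow$\quad
\begin{tabular}{l|cccc|c}
\toprule
 & car & train & red & blue & $p'$\\ \midrule
car & $1/6$ & $1/12$ & $1/8$ & $1/8$ & $1/2$\\
train & $0$ & $1/4$ & $1/24$ & $1/24$ & $1/3$\\
red & $0$ & $0$ & $1/12$ & $0$ & $1/12$\\
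blue & $0$ & $0$ & $0$ & $1/12$ & $1/12$\\ \midrule
$q'$ & $1/6$ & $1/3$ & $1/4$ & $1/4$ & \\ \bottomrule
\end{tabular}
\caption{\footnotesize The Gumbel-max model before and after a proportional refinement. Rows give the mode before the toll and columns the mode after it.}
\label{fig:bus}
\end{figure}

\section{Main Result}\label{sec:result}

\begin{theorem}\label{th:main}
A model satisfies PA and IE if and only if it is a race model whose mixing measure is concentrated on extreme-value copulas. The mixing measure is uniquely determined by $f$.
\end{theorem}

We first explain where the clocks come from. By IE, a person's category under $p$ is the one that wins all of her two-category contests, each held at the odds given by $p$. It is not assumed that better odds help a category to win. However, three contests held at compatible odds can never form a cycle, and this forces each contest to be decided by a threshold. It also forces the thresholds to be ratios of numbers attached to the categories. These numbers are the clocks.

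Neutrality makes the clock vectors of different categories exchangeable, so de Finetti's theorem supplies the random copula. Finally, merging two categories replaces two clocks by the earlier one. PA asks that the result be a clock vector of the original kind, which is the defining property of an extreme-value copula. To carry out this last step we must show that $f$ reveals the distribution of the copula.

The first step needs only one variable and three categories, and we state it separately.

\begin{proposition}\label{pr:IE}
Let $A$ be finite with $|A|\ge3$. Suppose that $X_p$ has distribution $p$ for each $p\in\Delta(A)$, and that this family satisfies IE. Then it has the same joint distribution as the Gumbel-max model.
\end{proposition}

\begin{proof}
Relations between events are understood up to null sets. For $a\ne b$ and $r\in\R$, let $G_{ab}(r)$ be the event that $X_q=a$, where $q$ is the distribution on $\{a,b\}$ with $q(a)/q(b)=e^r$. This event has probability $1/(1+e^{-r})$, and its complement is $G_{ba}(-r)$. For $a$ in the support of $p$, we claim that
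\begin{equation}\label{eq:contests}
\{X_p=a\}=\bigcap_{b\ne a:\ p(b)>0}G_{ab}\Big(\log\frac{p(a)}{p(b)}\Big).
\end{equation}
Eliminating in turn the categories other than $a$ and $b$ gives the inclusion from left to right. As $a$ varies, the left sides cover the space and the right sides are disjoint, so equality holds.

Let $a,b,c$ be distinct and let $r+s+t=0$. Some $p$ with support $\{a,b,c\}$ has log-odds $r,s,t$ on the pairs $(a,b),(b,c),(c,a)$. Whatever the value of $X_p$, \eqref{eq:contests} shows that
\begin{equation}\label{eq:nocycle}
\text{among $G_{ab}(r)$, $G_{bc}(s)$, $G_{ca}(t)$, at least one occurs and at least one fails.}
\end{equation}

We next prove that $G_{ab}(r)\subseteq G_{ab}(r+h)$ for $h>0$. Take a third category $c$. Let $L_1,L_2,L_3$ be the random sets of integers $j$ for which, respectively,
\[
G_{ab}(r+jh),\qquad G_{bc}(jh),\qquad G_{ca}(-r+jh)
\]
occurs. By the Borel--Cantelli lemma, each $L_l$ almost surely is bounded below and contains all large integers. Put
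\[
m_l=\min L_l,\qquad M_l=\max(\Z\setminus L_l),\qquad w_l=M_l-m_l.
\]
By \eqref{eq:nocycle}, $-m_1-m_2\notin L_3$ and $-M_1-M_2\in L_3$. Hence $M_3\ge-m_1-m_2$ and $m_3\le-M_1-M_2$, which gives $w_3\ge w_1+w_2$. In the same way $w_2\ge w_1+w_3$. Adding these inequalities yields $w_1\le0$, so $L_1$ is a half-line. In particular, $0\in L_1$ implies $1\in L_1$, as required.

Let $\xi_{ab}$ be the infimum of the rational $r$ for which $G_{ab}(r)$ occurs. By the inclusion just proved and the continuity of $\p(G_{ab}(r))$, we have $G_{ab}(r)=\{\xi_{ab}<r\}$ for every real $r$, and $\xi_{ba}=-\xi_{ab}$. If $\xi_{ab}+\xi_{bc}+\xi_{ca}\ne0$, some rationals with $r+s+t=0$ violate \eqref{eq:nocycle}. Thus $\xi_{bc}=\xi_{ac}-\xi_{ab}$ almost surely. Moreover, \eqref{eq:contests} gives
\[
\p(\xi_{ab}<r_b\text{ for all }b\ne a)=\Big(1+\sum_{b\ne a}e^{-r_b}\Big)^{-1}.
\]
This is also the distribution function of $(\log(T_a/T_b))_{b\ne a}$ for independent standard exponentials $T_b$. The whole array $(\xi_{ab})$ is therefore distributed as $(\log(T_a/T_b))$, and \eqref{eq:contests} is the rule \eqref{eq:race}.
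\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We begin with the ``only if'' direction.

\emph{Step 1: the model is a race.} For each variable $i$, apply the preceding proof to all finite $A\subset\N$ with $|A|\ge3$. The threshold $\xi^i_{ab}$ is defined from marginals on $\{a,b\}$ alone, so it does not depend on $A$. With $\xi^i_{aa}=0$, the array $(\xi^i_{ab})_{a,b\in\N}$ is distributed as the array of log-ratios of independent standard exponentials. By the strong law of large numbers,
\[
T^i_a=\Big(\lim_{m\to\infty}\frac1m\sum_{b=1}^m e^{-\xi^i_{ab}}\Big)^{-1}
\]
exists, the variables $(T^i_a)_{a\in\N}$ are independent standard exponentials, and $\xi^i_{ab}=\log(T^i_a/T^i_b)$. So \eqref{eq:race} holds.

A permutation of finitely many categories does not affect the limit of the averages. Neutrality therefore implies that the vectors $T_a=(T^1_a,\dots,T^n_a)$ form an exchangeable sequence. By de Finetti's theorem \citep{hewitt}, they are i.i.d.\ conditionally on a random distribution $Q$, which is the limit of their empirical distributions. By the strong law, every marginal of $Q$ is almost surely standard exponential. Hence the survival function of $Q$ has the form \eqref{eq:S} for a random copula $C$. Let $\mu$ be the distribution of $C$.

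\emph{Step 2: $f$ determines $\mu$.} For $x^1,\dots,x^m\in[0,\infty)^n$, define
\[
\Phi(x^1,\dots,x^m)=\E\big[S(x^1)\cdots S(x^m)\big].
\]
This function is bounded and continuous. Fix $\lambda\in(0,\infty)^n$. Let $p_i$ be the normalization of the weights $x^l_i$ on the categories $l\in[m]$ and $\lambda_i$ on category $m+i$. Put $\tau_i=T^i_{m+i}/\lambda_i$. Then $X^i_{p_i}=m+i$ exactly when $T^i_l>x^l_i\tau_i$ for all $l\in[m]$.

Given $C$, the $\tau_i$ are independent exponentials with rates $\lambda_i$, because they belong to different categories. They are also independent of $T_1,\dots,T_m$. Multiplying vectors coordinatewise, we obtain
\begin{equation}\label{eq:laplace}
f(p_1,\dots,p_n)(m+1,\dots,m+n)=\int_{(0,\infty)^n}\Phi(x^1t,\dots,x^mt)\prod_{i\in N}\lambda_ie^{-\lambda_it_i}\,dt.
\end{equation}
A bounded continuous function is determined by its Laplace transform. Taking $t=(1,\dots,1)$, we see that $f$ determines $\Phi(x^1,\dots,x^m)$. By the Stone--Weierstrass theorem, polynomials in the evaluations $C\mapsto S(x)$ are dense in the continuous functions on the space of copulas. So $f$ determines $\mu$.

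\emph{Step 3: the copula is extreme-value.} Fix $x$ and $\theta\in(0,1)$, and take $x^1=\theta x$ and $x^2=(1-\theta)x$ in Step 2. Categories $1$ and $2$ are proportional for every $\lambda$. By PA, merging them leaves the probability in \eqref{eq:laplace} unchanged. Uniqueness of Laplace transforms gives
\[
\Phi(\theta x,(1-\theta)x,x^3,\dots,x^m)=\Phi(x,x^3,\dots,x^m).
\]
Thus $D=S(\theta x)S((1-\theta)x)-S(x)$ is orthogonal to every finite product of values of $S$. Since $D$ is itself a difference of two such products, $\E[D^2]=0$. Almost surely, $D$ vanishes for all rational $\theta$ and $x$, and hence for all $\theta$ and $x$ by continuity. The continuous function $t\mapsto S(tx)$ then turns sums into products and equals one at zero. It follows that $S(tx)=S(x)^t$.

For the ``if'' direction, note that every race satisfies IE: elimination removes one clock and multiplies the speeds of the others by a common factor. To check PA, let $\sigma$ be lossless for $p_1,\dots,p_m$, and discard the categories outside all of their supports. There are $\lambda_a>0$, summing to one on each nonempty fiber of $\sigma$, such that $p_j(a)=\lambda_a\,(\sigma p_j)(\sigma(a))$ for all $j$. Set $\tilde T^i_c=\min_{\sigma(a)=c}T^i_a/\lambda_a$. Then
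\[
\sigma(X^i_{p_j})=\argmin_c\ \tilde T^i_c/(\sigma p_j)(c).
\]
Given $C$, the vectors $\tilde T_c$ are independent, with survival function $\prod_{\sigma(a)=c}S(\lambda_ax)=S(x)$. This proves PA.
\end{proof}

We add three remarks.
\begin{itemize}
\item Steps 1 and 2 use only neutrality and IE, so these two properties characterize the race models with arbitrary mixing measure. By uniqueness, a race driven by a copula that is not extreme-value satisfies IE and violates PA.

\item Mixtures cannot be dispensed with. An average of copula models is a copula model, but by uniqueness an average of races with different copulas is never a race with a single copula. The invariant models form a convex set whose extreme points correspond exactly to the extreme-value copulas.

\item Under PA, IE is equivalent to the absence of two-way flows: for $a\ne b$, the events $\{X^i_p=a,X^i_q=b\}$ and $\{X^i_p=b,X^i_q=a\}$ are never both of positive probability. Races have this property, since people move only toward a higher ratio $q/p$. Conversely, let $a$ and $b$ be proportional for $p,q$. Split them proportionally into pieces of one common size, with two arbitrarily small remainders. Neutrality makes the two flows between any two equal pieces the same, so both vanish. By PA, nobody moves from $a$ to $b$. Taking $q=p^{-c}$ gives IE.
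\end{itemize}

\section{Aggregation without Elimination}\label{sec:flows}

We now take a single variable and ask what PA implies when IE is dropped. Call a model \emph{Lipschitz} if there is a constant $L$ such that
\[
\p(X_p\ne X_q)\le L\|p-q\|_1\qquad\text{for all }p,q\in\Delta.
\]
The Gumbel-max model is Lipschitz with $L=1$, and so is the rejection coupling of \citet{kt} and \citet{holenstein}; see \citet{as}. The latter uses a Poisson process of points $(a,u,t)\in\N\times(0,\infty)^2$ with unit intensity. It lets $X_p$ be the category of the point with the least $t$ among those with $u<p(a)$. This model violates IE. It satisfies PA, as one sees from the map $(a,u,t)\mapsto(\sigma(a),u/\lambda_a,t)$, with $\lambda_a$ as in the last proof.

So PA leaves room for models other than races. Nevertheless, they all agree on net flows. For a vector $z$, let $p[z]$ be the distribution proportional to $p(a)e^{z_a}$.

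\begin{theorem}\label{th:flows}
Let a Lipschitz model satisfy PA. For all $p\in\Delta$, all $z$, and all distinct $a,b$ in the support of $p$,
\[
\lim_{h\downarrow0}\frac{\p(X_p=a,\,X_{p[hz]}=b)-\p(X_p=b,\,X_{p[hz]}=a)}{h}=p(a)p(b)(z_b-z_a).
\]
\end{theorem}

With $q=p[hz]$, the net flow is $p(a)q(b)-p(b)q(a)+o(h)$. To first order, this is the net flow of the independence model. Thus one part of the independence theorem of \citet{cmw} survives the passage from IA to PA.

The idea of the proof is as follows. Each person divides the space of marginals into regions, according to the category she takes. The net flow between two categories is a flux through the boundary between two regions, so it is linear in the direction of change. We build the categories of $p$ by grouping many small categories at random. By linearity, the effect of third categories on the flow between two small ones averages out, and the marginal constraints determine what remains.

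\begin{proof}
Let $A$ be the support of $p$. After shifting and scaling $z$, we may assume that $\sum_cp(c)z_c=0$ and $|z_c|\le1$. Let $0<h\le1$. For any $\pi\in\Delta$ and vectors $y,y'$ with entries in $[-1,1]$, differentiation along the segment from $y$ to $y'$ gives $\|\pi[hy]-\pi[hy']\|_1\le2e^2h\sum_c\pi(c)|y_c-y'_c|$. With $K=2e^2L$, it follows that
\begin{equation}\label{eq:lip}
\p(X_{\pi[hy]}\ne X_{\pi[hy']})\le Kh\sum_c\pi(c)|y_c-y'_c|.
\end{equation}
For $r\in\Delta(A)$, let $J_h(r)$ be the quotient in the theorem with $r$ in place of $p$. By \eqref{eq:lip}, $|J_h(r)|\le K$.

\emph{Step 1: $J_h(r)\to J_h(p)$ as $r\to p$, uniformly in $h$.} Let $\delta=\|p-r\|_1/2>0$ be small, and put $m=\lfloor\min_{c\in A}p(c)/\delta\rfloor$. Take a coupling of $p$ and $r$ that gives mass $\delta$ to the set $B_1$ of off-diagonal pairs. Regard each pair $(c,d)$ as a category, with two labels $\sigma(c,d)=c$ and $\tau(c,d)=d$.

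Make $m-1$ copies $B_2,\dots,B_m$ of $B_1$. Each copy of $(c,d)$ has the same mass as $(c,d)$, takes this mass from $(c,c)$, and has both labels equal to $c$. This is possible because $m\delta\le p(c)$. We obtain a distribution $\pi$ with $\sigma\pi=p$ and $\tau\pi=r$, and the two labels agree outside $B_1$. Put
\[
W=X_\pi,\qquad W'=X_{\pi[hz\circ\sigma]},\qquad W''=X_{\pi[hz\circ\tau]}.
\]
By PA, $(\sigma(W),\sigma(W'))$ is distributed as $(X_p,X_{p[hz]})$, and $(\tau(W),\tau(W''))$ as $(X_r,X_{r[hz]})$. By \eqref{eq:lip}, $\p(W\ne W')\le Kh$ and $\p(W'\ne W'')\le2Kh\delta$.

Let $H_j$ be the event that $W\ne W'$ and at least one of $W,W'$ lies in $B_j$. Interchanging $B_1$ and $B_j$ preserves $\pi$ and $\sigma$, so by neutrality the $H_j$ are equally likely. At most two of them occur together, whence $\p(H_1)\le2Kh/m$. Outside $H_1\cup\{W'\ne W''\}$, the two pairs of labels either coincide or both lie on the diagonal. Therefore
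\[
|J_h(r)-J_h(p)|\le4K(\delta+1/m),
\]
which tends to zero with $\delta$.

\emph{Step 2: averaged net flows are linear.} Fix $k\ge2$. For $v\in\R^k$, let $p^v\in\Delta([k])$ be proportional to $(e^{v_x})_{x\in[k]}$, and write $X_v=X_{p^v}$. Fix a continuous probability density $\varphi$ with compact support in $(0,1)^k$. We claim that for distinct $x,y\in[k]$ there is $g^{xy}\in\R^k$ such that, for all $w\in\R^k$,
\begin{equation}\label{eq:linear}
\lim_{h\downarrow0}\frac1h\int\varphi(v)\big[\p(X_v=x,X_{v+hw}=y)-\p(X_v=y,X_{v+hw}=x)\big]dv=g^{xy}\cdot w.
\end{equation}

The process $(X_v)$ is continuous in probability, so we may take a jointly measurable version. Let $R_x=\{v:X_v=x\}$. On a bounded open set, the total variation of a distributional partial derivative is at most the lower limit of the $L^1$ norms of the difference quotients. By Fatou's lemma and \eqref{eq:lip}, the gradient $D\id_{R_x}$ therefore has finite expected total variation on each bounded open set. In particular, $R_x$ almost surely has locally finite perimeter.

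We use the following consequence of De Giorgi's structure theorem \citep[Theorems 3.59 and 3.61]{afp}: if $R$ has locally finite perimeter, then the measure $D\id_R$ is concentrated on the points at which $R$ has Lebesgue density $1/2$. Let $\Gamma_x$ be this set of points for $R_x$. Since the regions are disjoint, no point belongs to three of the sets $\Gamma_x$.

Fix a realization and a vector $w$, and define
\[
\nu_x=w\cdot D\id_{R_x},\quad d^h_x(v)=\frac{\id_{R_x}(v+hw)-\id_{R_x}(v)}{h},\quad \rho^h_{xy}(v)=\frac{\id_{R_x}(v)\id_{R_y}(v+hw)}{h}.
\]
The measure $d^h_x(v)\,dv$ is the average of the translates of $\nu_x$ by $-shw$, $s\in[0,1]$. So it converges vaguely to $\nu_x$, and $|d^h_x(v)|\,dv$ is bounded by the same average of $|\nu_x|$. We also have
\[
0\le\rho^h_{xy}\le\min\{|d^h_x|,|d^h_y|\}\quad(x\ne y),\qquad d^h_y=\sum_{x\ne y}(\rho^h_{xy}-\rho^h_{yx}).
\]
Hence every sequence $h\downarrow0$ has a subsequence along which all the measures $\rho^h_{xy}(v)\,dv$, $x\ne y$, converge vaguely. The limit $\rho_{xy}$ is dominated by both $|\nu_x|$ and $|\nu_y|$, so it is concentrated on $\Gamma_x\cap\Gamma_y$. Moreover, $\nu_y=\sum_{x\ne y}(\rho_{xy}-\rho_{yx})$.

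Restricting this identity to $\Gamma_x$ shows that $\rho_{xy}-\rho_{yx}$ is the restriction of $\nu_y$ to $\Gamma_x$. This does not depend on the subsequence, and so
\[
\lim_{h\downarrow0}\int\varphi\,(\rho^h_{xy}-\rho^h_{yx})\,dv=w\cdot\int_{\Gamma_x}\varphi\,dD\id_{R_y}.
\]
The integrals on the left are bounded by a constant times the total variation of $D\id_{R_y}$ on a fixed bounded set. Taking expectations by dominated convergence proves \eqref{eq:linear}.

By \eqref{eq:linear}, $g^{yx}=-g^{xy}$. Summed over $x\ne y$, the brackets in \eqref{eq:linear} equal $p^{v+hw}(y)-p^v(y)$. Taking $w$ to be the $y$th unit vector and then summing over $y$ gives
\begin{equation}\label{eq:trace}
\sum_{(x,y):\,x\ne y}g^{xy}_y=-\sum_{(x,y):\,x\ne y}g^{xy}_x=\theta_k,\qquad\theta_k:=\int\varphi(v)\Big(1-\sum_yp^v(y)^2\Big)dv.
\end{equation}
On the support of $\varphi$ we have $p^v(y)\le e/k$ for all $y$. Thus $\theta_k\to1$.

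\emph{Step 3: random grouping.} Draw $\sigma(1),\dots,\sigma(k)$ independently from $p$, and let $w=z\circ\sigma$. The map $\sigma$ is lossless for $p^v$ and $p^{v+hw}$, and sends the latter to $(\sigma p^v)[hz]$. By PA and \eqref{eq:linear},
\[
\lim_{h\downarrow0}\E_\sigma\int\varphi(v)J_h(\sigma p^v)\,dv=\sum_{(x,y):\,x\ne y}\E_\sigma\big[\id_{\{\sigma(x)=a,\,\sigma(y)=b\}}\,g^{xy}\cdot w\big].
\]
Given $\sigma(x)=a$ and $\sigma(y)=b$, the other coordinates of $w$ have mean zero. By \eqref{eq:trace}, the right side equals
\[
p(a)p(b)\sum_{(x,y):\,x\ne y}(g^{xy}_xz_a+g^{xy}_yz_b)=\theta_k\,p(a)p(b)(z_b-z_a).
\]
For $v$ in the support of $\varphi$, the number $(\sigma p^v)(c)$ has mean $p(c)$ and variance at most $e/k$. By Step 1 and the bound $|J_h|\le K$, the quantity $\E_\sigma\int\varphi(v)J_h(\sigma p^v)\,dv$ tends to $J_h(p)$ as $k\to\infty$, uniformly in $h$. The theorem follows.
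\end{proof}

\begin{corollary}\label{co:least}
In a Lipschitz model that satisfies PA, for all $p$ and $z$,
\[
\liminf_{h\downarrow0}\frac{\p(X_p\ne X_{p[hz]})}{h}\ \ge\ \sum_{a<b}p(a)p(b)|z_a-z_b|.
\]
Equality holds for all $p$ and $z$ if and only if the model is Gumbel-max.
\end{corollary}

\begin{proof}
The two flows between $a$ and $b$ add up to at least the absolute value of their difference. This gives the inequality. In the Gumbel-max model one of the two flows is zero, so equality holds.

Suppose that equality always holds. Fix $p$ and $c$ with $0<p(c)<1$. Let $z=-\id_{\{c\}}$, $p_t=p[tz]$ and $\psi(t)=\p(X_p\ne X_{p_t})$. The function $\psi$ is Lipschitz. Wherever it is differentiable, the triangle inequality gives
\[
\psi'(t)\le\liminf_{h\downarrow0}\frac{\p(X_{p_t}\ne X_{p_{t+h}})}{h}=p_t(c)(1-p_t(c))=-\frac{d}{dt}p_t(c).
\]
Integrating and letting $t\to\infty$, we get $\p(X_p\ne X_{p^{-c}})\le p(c)$. Everyone in $c$ must move, so nobody else does. Hence IE holds, and Proposition~\ref{pr:IE} applies.
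\end{proof}

The comparison holds for each pair of categories separately. So within this class, Gumbel-max also minimizes the first-order expected cost of switching for every nonnegative symmetric cost, at every marginal and in every direction.

\section{Other Applications}\label{sec:add}

\subsection{Data Preservation}

We return to $n$ variables. For ordered categories, \citet{cmw} use the following axiom to single out the Fr\'echet upper bound.

\medskip\noindent\textbf{Data preservation:} For every $p\in\Delta$, $f(p,\dots,p)$ is concentrated on the diagonal.

\begin{proposition}\label{pr:data}
A model satisfies IE and data preservation if and only if it is the Gumbel-max model. Moreover, in every model that satisfies PA and IE, if $p_i(a)>0$ for all $i$, then
\[
\prod_{i\in N}p_i(a)\ \le\ f(p_1,\dots,p_n)(a,\dots,a)\ \le\ \Big(\sum_b\max_{i\in N}\frac{p_i(b)}{p_i(a)}\Big)^{-1}.
\]
The independence model attains the lower bound and the Gumbel-max model attains the upper bound.
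\end{proposition}

\begin{proof}
Data preservation says that $X^i_p$ does not depend on $i$, so the first statement follows from Proposition~\ref{pr:IE}.

For the bounds, apply Theorem~\ref{th:main} and condition on $C$. A vector with an extreme-value copula is associated, meaning that increasing functions of it have nonnegative covariance \citep{mo}. Association is preserved by negating a whole vector and by joining independent vectors. The events $\{X^i_{p_i}=a\}$ are increasing in $(-T_a,(T_b)_{b\ne a})$, which gives the lower bound.

For $b\ne a$, let $i(b)$ maximize $p_i(b)/p_i(a)$, let $s_b$ be the maximum, and put $s=\sum_{b\ne a}s_b$. If $a$ wins all $n$ races, then $T^{i(b)}_b>s_bT^{i(b)}_a$ for every $b\ne a$. By H\"older's inequality, the probability of this is
\[
\E\prod_{b:\,s_b>0}e^{-s_bT_a^{i(b)}}\le\prod_{b:\,s_b>0}\Big(\E e^{-sT_a^{i(b)}}\Big)^{s_b/s}=\frac1{1+s}.
\]
Both steps are equalities when the variables share their clocks.
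\end{proof}

In particular, the Fr\'echet lower bound has no counterpart here. An invariant model cannot make agreement less likely than it is under independence.

\subsection{Extendability to Triples}

Our definition of a model asks for a joint distribution of any finite number of scenarios. Some such requirement is needed. Consider the maximal coupling that puts $\min\{p(a),q(a)\}$ on $(a,a)$ and matches the remaining mass independently. On pairs of scenarios it satisfies PA and IE, yet for the data of Figure~\ref{fig:bus} it gives (train, train) probability $1/3$ rather than $1/4$.

We show that triples already suffice under the axiom of \citet{os}. Fix a finite set $A$, and let $f$ assign a coupling $f(p,q)$ to every pair of full-support distributions on $A$.

\medskip\noindent\textbf{Counterfactual stability:} If $a\ne b$ and $q(a)/p(a)\ge q(b)/p(b)$, then $f(p,q)(a,b)=0$.

\medskip\noindent\textbf{Extendability to triples:} For all $p,q,r$ there are random variables $X,Y,W$ such that $(X,Y)$, $(X,W)$ and $(W,Y)$ have distributions $f(p,q)$, $f(p,r)$ and $f(r,q)$.

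\medskip
The maximal coupling is counterfactually stable, so the second axiom cannot be omitted from the next result.

\begin{theorem}\label{th:three}
The rule $f$ is counterfactually stable and extendable to triples if and only if $f(p,q)$ is the Gumbel-max coupling for all $p,q$.
\end{theorem}

\begin{proof}
The Gumbel-max coupling has both properties, so it is enough to show that they determine $f$. We identify a positive vector with its normalization. Stability is unaffected by this. It implies that nobody enters a category at which $q/p$ is least, and nobody leaves one at which $q/p$ is greatest. Fix $a\ne b$ and write $F(p,q)=f(p,q)(a,b)$.

Let $r=p\vee q$ be the coordinatewise maximum, and take the corresponding $X,Y,W$. Suppose that $W=c$. If $r(c)=p(c)$, then $r/p$ is least at $c$, and so $X=c$. If $r(c)=q(c)$, then $q/r$ is greatest at $c$, and so $Y=c$. Thus $W\in\{X,Y\}$ almost surely, and
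\[
F(p,q)=F(p,p\vee q)+F(p\vee q,q).
\]
Put $r_t=p\vee tq$ for $t>0$, and let $\pi_t$ be its normalization. It equals $p$ for small $t$ and $q$ for large $t$. Since $r_t=r_s\vee(t/u)r_u$ for $s<t<u$, we have
\begin{equation}\label{eq:additive}
F(r_s,r_u)=F(r_s,r_t)+F(r_t,r_u).
\end{equation}

Let $s<u$ be consecutive values of the ratio $p/q$, and let $B=\{c:p(c)/q(c)\le s\}$. For $t\in[s,u]$, the vector $r_t$ equals $tq$ on $B$ and $p$ elsewhere. By stability, $F(r_s,r_u)=0$ unless $a\notin B$ and $b\in B$, so assume that we are in this case.

Take $s\le t<\lambda t\le u$, and let $r'$ be $r_t$ with only the entry $b$ multiplied by $\lambda$. Nobody enters $b$ between $r'$ and $r_{\lambda t}$, so extendability gives $F(r_t,r_{\lambda t})\le F(r_t,r')$. Between $r_t$ and $r'$, all movement is into $b$. Hence
\[
F(r_t,r_{\lambda t})\le\pi_t(a)-\frac{\pi_t(a)}{1+(\lambda-1)\pi_t(b)}\le(\lambda-1)\pi_t(a)\pi_t(b).
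\]
Applying \eqref{eq:additive} on finer and finer partitions of $[s,u]$ yields
\begin{equation}\label{eq:upper}
f(r_s,r_u)(a,b)\le\int_s^u\pi_t(a)\pi_t(b)\,\frac{dt}{t}.
\end{equation}
Now sum over $b\in B$. The left sides add up to $\pi_s(a)-\pi_u(a)$, since nobody enters $a$ and all who leave it go to $B$. The right sides have the same sum, since $\frac{d}{dt}\pi_t(a)=-\pi_t(a)\pi_t(B)/t$. So \eqref{eq:upper} is an equality. Adding over the intervals $[s,u]$, we find that whenever $p(b)/q(b)<p(a)/q(a)$,
\[
f(p,q)(a,b)=p(a)q(b)\int_{p(b)/q(b)}^{p(a)/q(a)}\Big(\sum_c\max\{p(c),tq(c)\}\Big)^{-2}dt.
\]
The other off-diagonal entries vanish, and the marginals determine the diagonal.
\end{proof}

\section{Conclusion and Related Literature}\label{sec:conclusion}

Unordered variables with common categories admit a rich class of invariant models, once invariance is limited to lossless merges and to elimination. These models correspond one to one with mixtures of extreme-value copulas. Independence and Gumbel-max are their two extremes of agreement.

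Our question, the data preservation axiom, and the use of de Finetti's theorem in this setting come from \citet{cmw}. They apply exchangeability to variables, whereas we apply it to categories. Their neutrality axiom renames the categories of one variable at a time, and so does not recognize that two variables share a category. When the supports are disjoint our races also give independence, in agreement with their result. PA is an instance of the invariance under sufficient statistics introduced by \citet{chentsov}.

The race models themselves are not new. Utilities that are max-stable across occasions are studied by \citet{rr} and \citet{dagsvik95}, and \citet{dagsvik02} derives a Markov choice process from an intertemporal form of Luce's axiom. \citet{yellott} characterizes the Gumbel law among i.i.d.\ additive shocks. Theorem~\ref{th:main} derives the additive form, the conditional independence across categories and the max-stability from invariance, and identifies the mixing measure. Once additivity is known, recovering the distribution of shock differences from choice probabilities, as we do at the end of Proposition~\ref{pr:IE}, is standard.

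In causal inference, \citet{hs} show that counterfactual stability leaves a range of possible answers for a given finite set of interventions, and \citet{lorberbom} study alternatives to Gumbel-max. Theorem~\ref{th:three} shows that, of all the stable couplings of two marginals, only one belongs to a rule for all marginals that is consistent on triples. Since stability implies IE when zero probabilities are allowed, Proposition~\ref{pr:IE} gives the corresponding uniqueness for any number of interventions.

In the literature on correlated sampling, \citet{bavarian} establish the optimal worst-case disagreement in terms of total variation distance, and \citet{dms} show that Gumbel-max improves on the rejection coupling. The closest result to Corollary~\ref{co:least} is due to \citet{mj}. They prove that the agreement probabilities of Gumbel-max are Pareto optimal, so that a gain on one pair of marginals forces a loss on another. They also observe that these probabilities are invariant to proportional merges, and the auxiliary distributions $p\vee tq$ in our proof of Theorem~\ref{th:three} appear in their argument. Corollary~\ref{co:least} shows that among Lipschitz models satisfying PA, no first-order gain is possible anywhere.

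Two questions remain open. We have not classified the models that satisfy PA alone. We also do not know whether such a model can exceed the agreement probability of Gumbel-max for two marginals at a fixed positive distance.

\end{document}
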